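\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\title{Greedy Clearing of Poissonian Strips and of Dust with Many Marks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy walk on a point process always jumps to the nearest point it has not yet visited. We prove that on a homogeneous Poisson process in a strip of any width, or in a convex cylinder of any dimension, it almost surely visits every point, although the time needed to cross its starting section has infinite mean. The method also applies on the line when the points carry i.i.d.\ numbers of marks, one of which is removed per visit. For every law other than one mark per point, all marks are removed, provided that a revisited point is emptied whenever the walk leaves it by a jump longer than a fixed, arbitrarily large, cutoff. With at most two marks the cutoff has no effect, and one recovers the theorem of Rolla, Sidoravicius and Tournier.
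\end{abstract}

\section*{Introduction}

Scatter Poisson points in the strip $\RR\times[0,w]$ and let a particle jump repeatedly to the nearest point that it has not visited. On the line, such a particle ends up moving in one direction and misses a half-line. In the strip it can pass a point without visiting it, and the points so left behind may later draw it back. We show that this always happens: for every $w>0$, every point is visited.

Rolla, Sidoravicius and Tournier~\cite{RST} introduced a one-dimensional substitute for the strip, in which each point carries one or two marks and loses one per visit. They proved that all marks are removed, and conjectured the same for any law of the number of marks that is not concentrated at $1$. We extend their theorem to all such laws, under a cutoff rule that is inactive in their case. The conjecture without cutoff is not settled here.

\textit{Motivation and earlier work.}
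The walk belongs to the family of tourist walks of~\cite{LMK}; see~\cite{BFL} for a review. Simulations in strips~\cite{Santos,Boyer} show long backward excursions and reversals of the drift. They led the authors of~\cite{RST} to raise the possibility that the strip is cleared. The closest rigorous result is due to Gabrysch~\cite{Gab}, who adapted the proof of~\cite{RST} to several processes on two parallel lines, including two independent Poisson processes. To our knowledge the strip was open for every width. The problem in $\RR^d$, $d\geq2$, is still open; see~\cite{BCGT} for a recent account.

In~\cite{RST} and~\cite{Gab}, a walk that turns back collects the points left behind in order, so that one large gap brings it all the way home. In the strip, or with three marks, the returning walk leaves points behind in its turn and may be reflected.

From~\cite{RST} we keep the idea that an escaping walk leaves a stationary set behind, into which a gap sends it back. We then show that backward excursions, which we call raids, would have finite mean length, whatever finite configuration launches them. The key estimate is that any sparse set can be left behind in a stretch of length $b$ at a cost $e^{-o(b)}$, whereas a stretch of length $b$ without a large gap costs $e^{-cb}$. It follows that a walk sent backwards does not leave points behind for long, so it has no way to return, and some raid is infinite. Playing a finite mean against local modifications is in the spirit of the lower bound for stable matchings in~\cite{HPPS}.

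\section{Model and Results}

Let $d\geq2$, let $K\subset\RR^{d-1}$ be compact and convex with non-empty interior, and put $\St=\RR\times K$. The strip is the case $K=[0,w]$. Let $\X$ be a Poisson process on $\St$ with any constant positive intensity. For a locally finite $\omega\subset\St$, the \emph{greedy walk on $\omega$ from $x\in\St$} is defined by $S_0=x$ and
\[
S_{j+1}=\text{the point of }\omega\setminus\{S_0,\dots,S_j\}\text{ nearest to }S_j ,
\]
for the Euclidean distance. Ties have probability zero and are ignored. We call the first coordinate $\bar x$ of a point $x$ its \emph{abscissa}.

\begin{theorem}\label{thm:strip}
Almost surely, for every $x\in\X$, the greedy walk on $\X$ from $x$ visits every point of $\X$.
\end{theorem}

By considering its first step, the same holds for the walk from a fixed point $o\in\St$. Take $\bar o=0$ and, for this walk, let $T=\inf\{j\geq1:\bar S_j<0\}$.

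\begin{theorem}\label{thm:mean}
$\EE[T]=\infty$.
\end{theorem}

Now consider a homogeneous Poisson process on $\RR$, whose points we call sites. The sites carry i.i.d.\ numbers of marks, distributed as $N\in\{1,2,\dots\}$. At each visit the walk removes one mark from the current site, and jumps to the nearest other site that still has a mark. Fix a \emph{cutoff} $r\in[0,\infty)$ and add the following rule:
\begin{quote}
if the current site had been visited before, and the jump out of it is longer than $r$, then all its remaining marks are removed.
\end{quote}

\begin{theorem}\label{thm:marks}
Assume $\PP(N=1)<1$ and $r<\infty$. Almost surely, for every starting site, every mark is removed.
\end{theorem}

No moment of $N$ is required. When $N\leq2$ a second visit empties the site anyway, so Theorem~\ref{thm:marks} contains \cite[Theorem~1]{RST}. The conjecture of~\cite{RST} is the case $r=\infty$. Theorem~\ref{thm:mean} is the counterpart in the strip of \cite[Theorem~2]{RST}.

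\section{Proofs}

We work in $\St$ until the proof of Theorem~\ref{thm:marks}. Rescale space so that $K$ has diameter at most $1$. Then
\begin{equation}\label{eq:dist}
|\bar x-\bar y|\leq|x-y|\leq|\bar x-\bar y|+1 ,
\end{equation}
which we use constantly. Write $\omega_I=\{x\in\omega:\bar x\in I\}$. The \emph{range} of a step from $x$ to $y$ is the interval $[\bar x-|x-y|,\bar x+|x-y|]$. Points whose abscissas lie outside the range do not affect the step.

Let $\mu$ be the intensity measure of $\X$, and $\lambda=\mu(\St_{[0,1]})$. Let $\LL=\sum_{k\geq0}\mu^{\otimes k}/k!$, viewed as a measure on finite subsets of $\St$. For measurable $F\geq0$,
\begin{align}
\EE\sum_{U\subset\X\text{ finite}}F(U,\X\setminus U)&=\int\EE[F(U,\X)]\,\LL(\dd U),\label{eq:mecke}\\
\int\sum_{U\subset V}F(U,V\setminus U)\,\LL(\dd V)&=\iint F(U,W)\,\LL(\dd U)\LL(\dd W).\label{eq:binom}
\end{align}
The first identity is the multivariate Mecke equation \cite[Theorem~4.4]{LP}. The second follows by counting subsets of each size.

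An integer $n$ is a \emph{gate} if $\X_{[n-100,n+10]}$ consists of a single point $p_n$, with $\bar p_n\in(n-1,n]$, and $\X_{(n+10,n+11]}\neq\emptyset$. By~\eqref{eq:dist}, a greedy walk cannot pass $p_n$, in either direction, before visiting it. Let $S^n$ be the greedy walk on $\X_{(n-1,\infty)}$ from $p_n$. The gate $n$ is \emph{one-way} if all the ranges of $S^n$ lie in $(n-100,\infty)$.

\begin{lemma}\label{lem:oneway}
If Theorem~\ref{thm:strip} fails then, with positive probability, $0$ is a one-way gate and $S^0$ misses a point of $\X_{(0,\infty)}$.
\end{lemma}

\begin{proof}
Suppose that a walk misses $v$. By local finiteness $|\bar S_j|\to\infty$, and by~\eqref{eq:dist} no step goes from the left of $\bar v$ to the right of $\bar v+1$. So $\bar S_j\to\pm\infty$, and by symmetry we may assume that the limit is $+\infty$. No step is longer than the distance to $v$, so the ranges are bounded below. By translation invariance, the following event has positive probability: $\X_{[-100,13]}=\emptyset$, and for some $x\in\X_{(13,\infty)}$ the walk on $\X_{(13,\infty)}$ from $x$ misses a point and has its ranges in $(13,\infty)$.

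On this event choose $p\in\St$ with $\bar p=-\frac12$ such that the segment $[p,x]$ contains no point of $\X$ but $x$. Let $W$ consist of $p$ and of finely and equally spaced points on this segment, from abscissa $10.5$ up to $x$ (excluded). In $\X\cup W$ the walk from $p$ follows the segment to $x$ and continues as before. Hence $\X\cup W$ has the required property. This persists under small perturbations of $W$, so it holds for a family of sets $W$ of positive $\LL$-measure. We conclude by~\eqref{eq:mecke}.
\end{proof}

Assume that Theorem~\ref{thm:strip} fails. By ergodicity, one-way gates have positive density. If $z'<z$ are one-way gates, then $S^{z'}$ reaches $p_z$ and coincides with $S^z$ from then on. These walks therefore merge into a doubly infinite path $\Gamma$, each step of which goes to the nearest point of $\X$ not visited earlier. Let $\eta$ be the set of points missed by $\Gamma$. It is stationary, and has positive density by Lemma~\ref{lem:oneway}. For a gate $n$, let $\eta^n\supset\eta_{(-\infty,n)}$ be the set of points on the left of $p_n$ that are unvisited when $\Gamma$ reaches $p_n$.

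The next definition records what a walk does on the left of a gap, and keeps very little of what it does on the right.

\begin{definition*}
Let $\zeta\subset\St_{(-\infty,n-100)}$ be locally finite and let $U\subset\St_{(n+10,n+b]}$ be finite. An \emph{$(n,b)$-raid on $\zeta$ with base $U$} is a finite sequence $\gamma_0,\dots,\gamma_l$ of distinct points of $\zeta\cup U$ such that:
\begin{itemize}
\item $\gamma_0\in U$ and $\gamma_1,\gamma_l\in\zeta$; every point of $U$ occurs; no three consecutive terms lie in $U$;
\item each step with at least one endpoint in $\zeta$ goes to the nearest unvisited point of $\zeta\cup U$, and has its range in $(-\infty,n+b]$.
\end{itemize}
\end{definition*}

\begin{lemma}\label{lem:extract}
Let $\zeta$ be as above and let $A\subset\St_{(n+10,\infty)}$ be locally finite. Suppose that a greedy walk on $\zeta\cup A$, started in $A$, visits $y\in\zeta$ while some $v\in A$ with $\bar v\leq n+b-1$ is still unvisited. Then an $(n,b)$-raid on $\zeta$, with base contained in $A$, ends at $y$.
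\end{lemma}

\begin{proof}
Stop the walk at $y$, and erase the points of $A$ that are not endpoints of a step to or from $\zeta$. Only the condition on ranges needs checking. A step from $x$ has length at most $|x-v|$, so if $\bar x<\bar v$ its range lies in $(-\infty,\bar v+1]$. This covers the steps from $\zeta$. It also covers the steps from $A$ into $\zeta$, because a point $x$ with $\bar x\geq\bar v$ is nearer to $v$ than to $\zeta$.
\end{proof}

For a gate $n$, let $R_b(n)$ be the number of one-way gates $z<n$ such that some $(n,b)$-raid on $\eta^n$, with base contained in $\X$, ends on the left of $p_z$. Put $R_b(n)=0$ if $n$ is not a gate. We deduce Theorem~\ref{thm:strip} from the following estimate.

\begin{proposition}\label{prop:main}
Still assuming that Theorem~\ref{thm:strip} fails, there are $c>0$ and $b_0$ such that, for all integers $b\geq b_0$,
\[
\EE[R_b(0)]<\infty
\qquad\text{and}\qquad
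\EE\big[R_b(0);\text{ no gate in }[1,b-3]\big]\leq e^{-cb}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Let $n'$ be the first gate after $n$, and $b(n)=\max(b_0,n'-n+2)$. Summing over the values of $b(0)$, the proposition gives $\EE[R_{b(0)}(0)]<\infty$. By stationarity and the Borel--Cantelli lemma, $R_{b(n)}(n)=o(|n|)$ almost surely. One-way gates have positive density. Hence, for all sufficiently negative gates $n$,
\begin{equation}\label{eq:short}
\text{$(n,b(n))$-raids on $\eta^n$ with base in $\X$ stay on the right of abscissa $1.1\,n$.}
\end{equation}

Fix a gate $n_0$ and a point $u\in\X_{(n_0+10,n_0+11]}$. Let $Y$ be the greedy walk on $\eta^{n_0}$ from $u$. The path formed by $\Gamma$ up to $p_{n_0}$, followed by $Y$, is greedy in $\X'=\X_{(-\infty,n_0]}\cup\{u\}$.

Let $v\in\eta^{n_0}$ be far to the left, and let $n$ be the last gate with $n<\bar v$. Then $n+10<\bar v\leq n'$, and $n\geq1.1\,\bar v$ since gates have positive density. After $p_n$ the path steps to the right, and from then on it is a greedy walk on $\eta^n\cup\X'_{(n+10,\infty)}$. By Lemma~\ref{lem:extract} and~\eqref{eq:short}, $Y$ stays on the right of abscissa $1.25\,\bar v$ until it visits $v$.

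Since $\eta$ has positive density, it has a point with abscissa in $[1.5\,\bar v,1.25\,\bar v]$. That point is unvisited when $Y$ is at $v$. So the step of $Y$ from $v$ has length at most $|\bar v|/2+1$, and its range lies in $(-\infty,0)$.

This applies to all but finitely many steps, so the ranges of $Y$ are bounded above. For some $b\geq b_0$, every initial segment of $Y$ is thus an $(n_0,b)$-raid with base $\{u\}$. As $\bar Y_j\to-\infty$, we get $R_b(n_0)=\infty$. This contradicts the proposition.
\end{proof}

To prove the proposition we show that the true walk can reproduce any raid at a small cost. It first moves forward and leaves a prescribed set behind, and then it turns back.

A finite set $\xi\subset\St_{(1,\infty)}$ has \emph{entrance} $e\in\xi$ if $\bar e\leq5$ and $e$ is the point of $\xi$ nearest to every $x$ with $\bar x\leq0$. A finite set $\xi\subset\St_{(0,B]}$ \emph{deposits} $V\subset\xi_{[9,B-9]}$ if it has an entrance, and the walk on $\xi$ from there begins by visiting all of $\xi\setminus V$, with ranges in $(0,B+1)$, the last of these points having abscissa larger than $B-1$. A set $\xi$ deposits at most one set $V$, namely what remains after the last visit to $\xi_{(B-1,B]}$. These notions are carried to other intervals by translation.

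\begin{lemma}\label{lem:deposit}
For every $\eps>0$ there are $s\in\NN$ and $C<\infty$ with the following property. If $B\in s\NN$, $k\geq1$, and $\V$ is a measurable family of subsets of $\St_{[9,B-9]}$ with at most $k$ points, then
\[
\PP(\X_{(0,B]}\text{ deposits a member of }\V)\geq e^{-\eps B-Ck^3}\LL(\V).
\]
\end{lemma}

\begin{lemma}\label{lem:complete}
Let $b$ be large and $b+30\leq B\leq2b$. Let $U$ be the base of a $(0,b)$-raid on $\zeta$ that ends at $y$. Then $|U|\leq2\log_2b$. Moreover, for a family of sets $W$ of $\LL$-measure at least $e^{-\log^5b}$, the set $V=U\cup W$ satisfies:
\begin{itemize}
\item[\textup{(P)}] $V\subset\St_{[9,B-9]}$, $|V|\leq\log^4b$, and from any point with abscissa in $(B-1,B]$ the greedy walk on $\zeta\cup V$ reaches $y$, with ranges in $(-\infty,B+100)$.
\end{itemize}
\end{lemma}

Neither lemma assumes that Theorem~\ref{thm:strip} fails. We first derive the proposition from them.

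\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\F_n=\sigma(\X_{(-\infty,n]})$. For $n>111$, let $G_n\in\F_n$ be the event that:
\begin{itemize}
\item $0$ is a gate;
\item $\X_{[n-100,n]}$ is a single point $p_n$, with $\bar p_n>n-1$;
\item the walk on $\X_{(-1,n]}$ from $p_0$ reaches $p_n$ with ranges in $(-100,\infty)$.
\end{itemize}
On $G_n$, let $\zeta_n$ be the part of $\X_{(-1,n]}$ that is unvisited at that time. Let $\U_n$ be the family of bases of $(n,b)$-raids on $\zeta_n\cup\{y\}$ that end at $y$, where $y$ ranges over $\X_{(-\infty,-100)}$. Off $G_n$ put $\U_n=\emptyset$. The family $\U_n$ is determined by $\F_n$.

Suppose that $0$ is a one-way gate counted by $R_b(n)$. Then $G_n$ occurs and $\eta^n_{(-1,\infty)}=\zeta_n$. Stopping the raid at its first point on the left of $p_0$, we see that $\X$ contains a member of $\U_n$. Let $\Sigma_b=\sum_n\EE[\LL(\U_n)]$. By stationarity, and by~\eqref{eq:mecke} applied conditionally on $\F_n$,
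\begin{equation}\label{eq:upper}
\EE[R_b(0)]\leq\Sigma_b,\qquad
\EE\big[R_b(0);\text{ no gate in }[1,b-3]\big]\leq e^{-c_0b}\,\Sigma_b
\end{equation}
for some $c_0>0$ and all large $b$. For the second bound, note that the events ``$n+112i$ is a gate'', $1\leq i\leq(b-3)/112$, depend on disjoint intervals on the right of $n$ and have the same positive probability. Adding a set $U\in\U_n$ to $\X$ affects at most $2\log_2b$ of them.

It remains to show that $\Sigma_b\leq e^{2\eps b}$ for every $\eps>0$ and large $b$. Take $s$ from Lemma~\ref{lem:deposit}, and let $B$ be the least multiple of $s$ with $B\geq b+30$. Let $\V_n$ be the family of sets that satisfy~(P), translated by $n$, for $\zeta=\zeta_n\cup\{y\}$ and some $y\in\X_{(-\infty,-100)}$. Each such set has at most $2^{\log^4b}$ subsets. So~\eqref{eq:binom} and Lemma~\ref{lem:complete} give, on $G_n$,
\begin{equation}\label{eq:UV}
2^{\log^4b}\,\LL(\V_n)\geq e^{-\log^5b}\,\LL(\U_n).
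\end{equation}

When $0$ is a gate, call a step of $S^0$ \emph{bad} if its range is not contained in $(-100,\infty)$. Let $M$ be the largest abscissa visited by $S^0$ before it makes its first bad step. Put $M=\infty$ if there is no bad step or if $0$ is not a gate.

Suppose that $G_n$ occurs, that $\X_{(n,n+B]}$ deposits some $V\in\V_n$, and that $\X_{(n+B,n+B+100]}$ is empty. Then $S^0$ reaches $p_n$, steps to the entrance of $\X_{(n,n+B]}$, and deposits $V$, all without a bad step. It is now at an abscissa in $(n+B-1,n+B]$. From there it follows the walk in~(P) until that walk jumps to $y$. The point $y$ is not available to $S^0$, so the corresponding step of $S^0$ is longer than the distance to $y$, and is bad. Hence $M\in(n+B-1,n+B]$.

By Lemma~\ref{lem:deposit} and~\eqref{eq:UV}, for large $b$,
\[
\PP\big(M\in(n+B-1,n+B]\,\big|\,\F_n\big)\geq e^{-2\eps b}\,\LL(\U_n).
\]
These events are disjoint as $n$ varies, so $\Sigma_b\leq e^{2\eps b}$. Taking $\eps=c_0/4$ in~\eqref{eq:upper} concludes the proof.
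\end{proof}

Both lemmas use the following observation. There is $c_K\in(0,1]$ such that $K$ contains $k+1$ disjoint open balls of radius $\delta=c_K/k$, for every $k\geq1$. Given at most $k$ points of $\St$, we can therefore find a line parallel to the axis whose open $\delta$-neighbourhood lies in $\St$ and contains none of them. We call it a \emph{free line}.

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
The raid visits $U$ in an order $u_1,a_2,u_2,\dots,a_h,u_h$. Here $u_i$ is followed by a step into $\zeta$, the point $a_i$ is preceded by a step from $\zeta$, and possibly $a_i=u_i$. The step from $u_i$ is greedy and is longer than $\bar u_i+100$. The step to $a_i$ is greedy too. Therefore
\begin{equation}\label{eq:double}
\bar x>2\bar u_i+99\ \text{ for every $x\in U$ visited after $u_i$},\qquad \bar a_i\leq\bar u_i+1 .
\end{equation}
In particular $h\leq\log_2b$, which gives the bound on $|U|$.

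We now define centres of two kinds. The set $W$ will have one point within distance $\delta/100$ of each centre, where $\delta$ is chosen below.

\emph{Stones.} For each $i\geq2$, place centres at the abscissas $\bar a_i+2^j$, $j\geq2$, that do not exceed $\bar u_i-4$. Put them on a fixed line whose $c_K$-neighbourhood lies in $\St$. There are $O(\log^2b)$ stones in total.

Consider the greedy walk from $u_1$ on the union of $\zeta$, $U$ and the stones. The $i$-th group of stones lies more than $1$ to the right of $a_i$, so it affects no step made before $a_i$ is visited. From $a_i$ the walk runs through this group from left to right and ends at $u_i$. Indeed, consecutive abscissas differ by more than $3$; the step from the stone near $\bar a_i+2^j$ has length at most $2^j+6$, less than the distance to $\zeta$; and later points of $U$ are excluded by~\eqref{eq:double}. If the group is empty then $|a_i-u_i|<9$, and the walk goes directly to $u_i$. So this walk follows the raid, with the stones inserted, and reaches $y$. Its ranges lie in $(-\infty,b+2]$.

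\emph{Return lane.} Take a free line for $U$ and the centres of the stones, with $\delta^{-1}=O(\log^2b)$. Let $H$ consist of the abscissas of these points together with $B+10$, and put $\rho(t)=\delta+\operatorname{dist}(t,H)$. Place centres on the free line at the abscissas
\[
t_0=B-10,\qquad t_{j+1}=t_j-\rho(t_j)/4,
\]
stopping at the first $t_J\leq\bar u_1+2$. Since $\rho(t)\leq1+|t-\bar u_1|$, we have $t_J>\bar u_1$. Since $\rho$ is $1$-Lipschitz, each step contributes at least $1/5$ to $\int\dd t/\rho(t)$. Thus
\[
J\leq5\int_0^B\frac{\dd t}{\rho(t)}\leq10\,|H|\log\Big(1+\frac{B+10}{\delta}\Big)=O(\log^3b).
\]

We have $t_1\leq t_0-5$. So a walk started at an abscissa in $(B-1,B]$ goes to the first point of the lane, by a step of length at most $12$. At the $j$-th point, the next one is within distance $\rho(t_j)/4+\delta/50$. On the other hand $\zeta$, $U$ and the stones are at distance at least $\rho(t_j)/2-\delta/50$. Hence the walk follows the lane to its end, with ranges in $(-\infty,B+12]$. By~\eqref{eq:double} it then goes to $u_1$, and (P) follows.

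Finally, $W$ has one point in each of $O(\log^3b)$ disjoint balls of radius $\delta/100$. Such sets have $\LL$-measure $\exp(-O(\log^3b\,\log\log b))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deposit}]
Let $s\geq20$ be an even integer. Call a finite set $\omega\subset\St_{(0,s]}$ \emph{clean} if it has an entrance and the walk on $\omega$ from there has its ranges in $(-\infty,s]$. Let $q(s)>0$ be the probability that $\X_{(0,s]}$ is clean. We prove first that, for $B\in s\NN$,
\begin{equation}\label{eq:dep}
\PP(\X_{(0,B]}\text{ deposits a member of }\V)\geq q(s)^{B/s}e^{-C_sk^3}\LL(\V),
\end{equation}
and then that
\begin{equation}\label{eq:kappa}
\kappa:=\inf_s\,s^{-1}\log(1/q(s))=0 .
\end{equation}
Together these give the lemma.

The deposited set is unique. So, by~\eqref{eq:mecke}, the left side of~\eqref{eq:dep} equals
\[
\int_\V\PP(\X_{(0,B]}\cup V\text{ deposits }V)\,\LL(\dd V).
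\]
Fix $V$ and a free line for it, with $\delta=c_K/k$. Cut $(0,B]$ into cells of length $s$. A cell is \emph{special} if it lies at distance less than $2s$ from $0$, from $B$, or from an abscissa of $V$. There are at most $6(k+2)$ special cells. A \emph{piece} is either a maximal run of special cells or a single non-special cell.

In each run $(\alpha,\beta]$, place centres on the free line with spacing $\delta/4$, from abscissa $\alpha+4$ up to $\beta-\frac12$. Require that, in the run, $\X$ has exactly one point within $\delta/100$ of each centre and no other point. Require also that $\X$ is clean in each non-special cell. There are at most $C_sk^2$ centres, so all this has probability at least $q(s)^{B/s}e^{-C_sk^3}$, after enlarging $C_s$.

The first point of a run is an entrance for that run. Indeed, seen from any $x$ with $\bar x\leq\alpha$, the distances to successive centres increase by at least $\delta/8$. For the first run, this point is also an entrance for $\X_{(0,B]}\cup V$, as $V\subset\St_{[9,B]}$. Within a run, the steps are shorter than $\delta/2$, so the walk follows the line and ignores $V$. Within a clean cell, the steps are unaffected by later pieces, by the condition on ranges.

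When a piece is exhausted, the walk goes to the entrance of the next one. Here and inside clean cells, the steps have length at most $s+6$, and start at an abscissa at distance at least $2s-1$ from $0$, $B$ and the abscissas of $V$. Their ranges avoid all of these. So $V$ is deposited, which proves~\eqref{eq:dep}.

For~\eqref{eq:kappa}, take $B\in s\NN$ large. Put $\ell_j=B-2^{-j}(B-20)$, for those $j\geq0$ with $\ell_j\leq B-20$. A \emph{ladder} is a set with one point at an abscissa within $\frac12$ of each $\ell_j$, and no other point. It has $k=O(\log B)$ points, and ladders have total $\LL$-measure $\lambda^k$. Consider the event that:
\begin{itemize}
\item $\X_{(-B,-B+5]}$ is a single point, with abscissa in $(-B+2,-B+3]$;
\item $\X_{(0,B]}$ deposits a ladder;
\item $\X_{(B,B+100]}=\emptyset$.
\end{itemize}
Nothing is required in $(-B+5,0]$. We claim that $\X_{(-B,B+100]}$ is then clean.

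The single point is an entrance. From there the walk moves in $\X_{(-B,0]}$, with ranges in $(-\infty,6]$, until it jumps to the entrance of $\X_{(0,B]}$. It then deposits the ladder, steps to its rightmost point, and descends it from right to left. As $\ell_{j+1}-\ell_j=B-\ell_{j+1}$, these steps have their ranges in $(-\infty,B+42]$. Every remaining step starts at an abscissa at most $21$ and has length at most $B+22$. This proves the claim.

By~\eqref{eq:dep}, it follows that
\[
q(2B+100)\geq q(s)^{B/s}\exp(-O(\log^3B))\qquad(B\to\infty,\ s\text{ fixed}).
\]
Therefore $\kappa\leq\frac1{2s}\log(1/q(s))$ for every $s$, that is, $\kappa\leq\kappa/2$. Since $0\leq\kappa<\infty$, we obtain~\eqref{eq:kappa}.
\end{proof}

This completes the proof of Theorem~\ref{thm:strip}. For Theorem~\ref{thm:mean} we send raids into the untouched Poisson process.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
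Suppose that $\EE[T]<\infty$. Let $Q_b(n)$ be the supremum of the number of points of $\X_{(-\infty,n-100)}$ visited by an $(n,b)$-raid on this set with base in $\X$. Put $\zeta=\X_{(-\infty,-100)}$. Let $\U_l$ now be the family of bases of $(0,b)$-raids on $\zeta$ that visit at least $l$ points of $\zeta$. Choose $\eps$ and $B$ as in the proof of Proposition~\ref{prop:main}. Start the walk at the translate of $o$ with abscissa $B$, and let $T'$ be the first time at which its abscissa exceeds $B$. By symmetry, $T'$ has the law of $T$.

Complete $U\in\U_l$ to a set $V$ by adding stones, as in the proof of Lemma~\ref{lem:complete}. Omit the return lane, and add instead a first group of stones at the abscissas $6+2^j\leq\bar u_1-4$, $j\geq2$. From any point with abscissa in $[0,1)$, the walk on $\zeta\cup V$ climbs this group to $u_1$ and then follows the raid.

Suppose that $\X_{[-100,0)}$ and $\X_{[B,B+100]}$ are empty, and that $\X_{[0,B)}$ deposits such a $V$ from right to left. Then $T'>l$. The mirror image of Lemma~\ref{lem:deposit} and the counting in~\eqref{eq:UV} give
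\[
\PP(T'>l\mid\zeta)\geq e^{-2\eps b}\LL(\U_l)
\]
for large $b$, uniformly in $l$. Hence $\sum_{l\geq1}\EE[\LL(\U_l)]\leq e^{2\eps b}\,\EE[T]$.

Call an integer $n$ \emph{void} if $\X_{[n-100,n+10]}=\emptyset$. As in~\eqref{eq:upper}, we obtain Proposition~\ref{prop:main} with $Q_b$ in place of $R_b$ and void integers in place of gates. Define $b(n)$ using the next void integer. Then $Q_{b(n)}(n)=o(|n|)$. A raid must visit $p_z$ for each gate $z<n-100$ that it passes, and gates have positive density. So~\eqref{eq:short} holds for void $n$, with $\X_{(-\infty,n)}$ in place of $\eta^n$.

Finally, let $n_0$ be void, and let $Y$ be the walk on $\X_{(-\infty,n_0)}$ from the first point of $\X$ on the right of $n_0$. Apply the last three paragraphs of the proof of Theorem~\ref{thm:strip} to $Y$, with void integers in place of gates and $\X$ in place of $\eta$. They show that $Q_b(n_0)=\infty$ for some large $b$, a contradiction.
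\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marks}]
Now $\X$ denotes the marked process on $\RR$, and configurations also record which sites have been visited. Rescale so that $r\leq1$. We use two facts: the walk never jumps over a marked site, and a revisited site left by a step longer than $1$ is emptied. In a finite configuration, when no other marked site remains, the walk stops and the rule is applied as for an infinite jump. Ranges, gates, one-way gates, entrances and ladders are defined as before.

Fix $m\geq2$ with $\PP(N=m)>0$. A \emph{twin at $t$} is a pair of unvisited sites in $[t-\frac14,t]$ with $m$ marks each. Suppose that all other marked sites are at distance more than $1$ from it. Then a walk entering the twin alternates between its two sites and empties both before leaving. Twins will replace single points in our constructions.

Suppose that the theorem fails. We go through the four steps of the proof of Theorem~\ref{thm:strip}.

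\emph{One-way gates.} A walk that never empties some site tends to $\pm\infty$, say to $+\infty$, and its ranges are bounded below. Call a site $x$ \emph{sheltered} if its left neighbour $x^-$ satisfies $x-x^->1$, and every site $y\geq x$ is nearer to its right neighbour than to $x^-$. By the law of large numbers and ergodicity, there are sheltered sites arbitrarily far to the right. Take one on the right of the starting site.

The walk can leave $[x,\infty)$ only from a revisited site, which it thereby empties, and it re-enters at the leftmost marked site. The walk on $\X_{[x,\infty)}$ alone would go directly between these two sites, by a longer step, with the same effect. So the visits to $[x,\infty)$ form the walk on $\X_{[x,\infty)}$ from $x$. All but finitely many steps of the two walks agree. Hence, for some odd $A\geq11$, with positive Palm probability the walk on $\X_{[x,\infty)}$ from $x$ has its ranges in $(x-A,\infty)$.

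The following event thus has positive probability. The configuration in $[-100,A+1]$ consists of one site in $(-1,0]$ with $m$ marks, and of twins at $11,13,\dots,A$. The next site $x$ lies in $(A+1,A+2]$ and has the above property. On this event $0$ is a one-way gate and $p_0$ keeps a mark forever.

We can therefore define $\Gamma$, the set $\eta$ of sites that $\Gamma$ never empties, and the configuration $\eta^n$ on the left of $p_n$ at the first visit to $p_n$. The set $\eta$ has positive density, and all sites of $\eta^n$ have been visited.

\emph{Deposits.} Only ladders are needed. We say that $\X_{(0,B]}$ deposits a ladder if the walk from its entrance, by steps with ranges in $(0,B+1)$, reaches a site in $(B-1,B]$ and then empties it, at which moment the marked sites have all been visited and form a ladder. In the definition of a clean set we now also require that the walk removes all marks. A twin at $4$ is clean, so $q(s)>0$.

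Declare special the cells at distance less than $2s+1$ from $0$, from $B$ or from some $\ell_j$. In each run $(\alpha,\beta]$ put one site with $m$ marks within $\frac12$ of each $\ell_j$. Put twins at the even integers of $[\alpha+4,\beta]$ that are at distance at least $5$ from every $\ell_j$, and nothing else. Require the other cells to be clean.

Steps between twins at consecutive even integers have length at most $2.25$. Each ladder site is at distance between $4.25$ and $7.75$ from the two adjacent twins. Also $\ell_0=20$, and the $\ell_j$ are at least $20$ apart. So the walk crosses each run from left to right, empties the twins, and visits each ladder site once. It passes from piece to piece as before, by steps longer than $1$. There are $O(\log B)$ special cells, so a ladder is deposited with probability at least $q(s)^{B/s}e^{-C_s\log B}$.

On the way down, each ladder site is emptied at once. The proof of~\eqref{eq:kappa} now applies unchanged; the last site is emptied because it was visited on the way forward. Thus, for each $\eps>0$ there is $s$ such that, for large $B\in s\NN$, a ladder is deposited with probability at least $e^{-\eps B}$.

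\emph{The estimate on raids.} Let $\zeta$ be a configuration of visited sites on the left of $n-100$. An $(n,b)$-raid on $\zeta$ now means an initial segment of the walk on $\zeta$ from position $n$, with ranges in $(-\infty,n+b]$. There is no base. Define $R_b(n)$, $G_n$ and $\zeta_n$ as before. Replace $\LL(\U_n)$ by the indicator of the event $E_n\in\F_n$ that $G_n$ occurs and, for some site $y<-100$, an $(n,b)$-raid on $\zeta_n\cup\{y\}$ ends at $y$. Then~\eqref{eq:upper} holds by independence.

Suppose that $E_n$ occurs, that $\X_{(n,n+B]}$ deposits a ladder, and that $(n+B,n+B+100]$ is empty. Then $S^0$ deposits the ladder, descends it, and empties $p_n$ if it is still marked. These steps and the next one have their ranges in $(-\infty,n+B+100)$, since the first site of the raid is at least $n-b$. The walk then follows the raid, and makes a bad step no later than the jump to $y$. So $M\in(n+B-1,n+B]$, and Proposition~\ref{prop:main} follows as before.

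\emph{The contradiction.} The proposition gives~\eqref{eq:short}. Fix a gate $n_0$, and let $Y$ be the walk on $\eta^{n_0}$ from position $n_0$. Erase the sites on the right of $p_{n_0}$, and give $p_{n_0}$ a single mark. The resulting trajectory is $\Gamma$ up to $p_{n_0}$, followed by the sites of $Y$.

Let $v$ be a site with $p_n\leq v<p_{n'}$, where $n<n'\leq n_0$ are consecutive gates, and let $b=b(n)$. In place of Lemma~\ref{lem:extract}, we claim that as long as $v$ keeps a mark, the visits to $\eta^n$ made after the first visit to $p_n$ form an $(n,b)$-raid.

Each exit from $\eta^n$ empties a site, and each entry is at the rightmost marked site. So, as for sheltered sites, these visits form the walk on $\eta^n$. Consider a jump into $\eta^n$ from a site $u\geq p_n$, after which $v$ is still marked. Necessarily $u\leq v$. If $u<v$, the jump has length at most $v-u$. If $u=v$, then \emph{by the cutoff rule} this is the first visit to $v$, and the right neighbour of $v$ is still marked. In both cases the length is at most $p_{n'}-u$, so the jump lands on the right of $n-b$.

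Hence the first step of the walk on $\eta^n$, and those of its steps that replace an exit and a re-entry, have length at most $b$. Its other steps are no longer than the distance to $v$. All ranges thus lie in $(-\infty,n+b]$, which proves the claim.

By~\eqref{eq:short}, if $v$ is far to the left, then $Y$ stays on the right of $1.25\,v$ until its last visit to $v$. Since $\eta$ has positive density, every step of $Y$ from such a site has its range in $(-\infty,0)$. The ranges of $Y$ are therefore bounded above, and $R_b(n_0)=\infty$ for some large $b$. This contradicts Proposition~\ref{prop:main}.
\end{proof}

\end{document}
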